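\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Complete $3/4$-EFX Allocations without Dominant Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any number of agents with non-negative additive valuations
have a complete allocation that is EF1 and $3/4$-EFX, provided that no
good is worth more than $16/25$ of an agent's proportional share. If no
good is worth more than a fraction $\gamma$ of that share, we also obtain
the factor $\sqrt{1-\gamma}$. For every $\gamma<2/3$, the better of our
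bounds exceeds both the general guarantee of $1/\sqrt2$ and the guarantee
of $1-\gamma$ implied by EF1. Reducing the loss to $o(\gamma)$ is
equivalent to proving that complete EFX allocations always exist.

For arbitrary additive valuations, we obtain a complete EF1 allocation in
which the $3/4$-EFX inequalities can fail only towards bundles of exactly
two goods. We do not remove this exception in general, so the factor
$1/\sqrt2$ for unrestricted instances is not improved here.

The proofs maximise Nash welfare with a fixed penalty for each assigned
good and finish by envy-cycle elimination.
\end{abstract}

\section{Introduction}

Envy-freeness up to any good (EFX) asks that an agent's envy for another
bundle disappear whichever single good is deleted from it. It is not known
whether agents with additive valuations can always divide all the goods
in this way, and much of the progress has been on approximations. For
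$0<\alpha\le1$, an allocation is $\alpha$-EFX if, after any such deletion,
the agent's own bundle is worth at least $\alpha$ times what remains. The
deleted good may be worthless to the agent making the comparison.

There are $n$ agents, forming a set $N$, and $m$ goods, forming a set $M$.
We take $m>n$, because otherwise singletons and empty bundles satisfy
all the fairness guarantees below.

\citet{amn} and \citet{farhadi} proved the factor $(\sqrt5-1)/2$ for
additive valuations. \citet{hv} raised it to $0.6477$, and the December
revision of that manuscript announces $1/\sqrt2$. We go beyond $1/\sqrt2$
for every agent who has no dominant good. Call agent $i$
\emph{$\gamma$-small} if
\[
  v_i(g)\le\gamma\,\frac{v_i(M)}{n}\qquad\text{for every }g\in M.
\]

\begin{theorem}\label{thm:main}
Let $0<\gamma<1$, and put
\[
 \alpha(\gamma)=\max\left\{\sqrt{1-\gamma},\
   \min\left\{\frac34,\sqrt{\frac{1-\gamma}{\gamma}}\right\}\right\}.
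\]
Every instance with non-negative additive valuations has a complete EF1
allocation $X$ in which each $\gamma$-small agent $i$ satisfies
\[
 v_i(X_i)\ge\alpha(\gamma)\,v_i(X_j\setminus\{h\})
 \qquad(j\in N,\ h\in X_j).
\]
\end{theorem}

The valuations of the other agents are unrestricted. Any complete EF1
allocation gives a $\gamma$-small agent the factor $1-\gamma$, as we
recall in Section~\ref{sec:overview}. We have
$\alpha(\gamma)>\max\{1-\gamma,1/\sqrt2\}$ for $0<\gamma<2/3$.
Theorem~\ref{thm:runtime} gives an algorithm that comes arbitrarily close
to the factor $\alpha(\gamma)$.

\begin{corollary}\label{cor:main}
If no agent values a good above $16/25$ of their proportional share,
there is a complete allocation that is EF1 and $3/4$-EFX.
\end{corollary}

The natural goal is $3/4$-EFX with no assumption on the values, and we
fall short of it. The next two results narrow down what is missing.

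\begin{theorem}\label{thm:pairs}
Every instance with non-negative additive valuations has a complete EF1
allocation $X$ such that $v_i(X_i)\ge\frac34v_i(X_j\setminus\{h\})$ for
all $i,j\in N$ with $|X_j|\ne2$ and all $h\in X_j$.
\end{theorem}

\begin{theorem}\label{thm:favourites}
Suppose that the agents who are not $(1/3)$-small can be assigned distinct
goods, each of maximum value to its recipient. Then there is a complete
$3/4$-EFX allocation.
\end{theorem}

As $\gamma$ tends to zero, the loss $1-\alpha(\gamma)$ is
$\gamma/2+O(\gamma^2)$. The coefficient of $\gamma$ can be made
arbitrarily small only if the existence question has a positive answer.

\begin{theorem}\label{thm:equivalence}
For non-negative additive valuations, the following are equivalent.
\begin{enumerate}
\item Every instance has a complete EFX allocation.
\item For every $c\in(0,1)$ there is $\gamma\in(0,1)$ such that every
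instance with only $\gamma$-small agents has a complete $(1-c\gamma)$-EFX
allocation.
\end{enumerate}
\end{theorem}

Our starting point is a partial allocation that maximises the product of
the utilities, divided by a fixed factor $r$ for each assigned good. This
objective is the penalised Nash welfare of \citet{akmv}, and both it and
envy-cycle elimination are existing tools. Our contribution is the
analysis of comparisons that delete a single good. We show that the
penalty saves a factor $r$ on the EF1 bound, and that for $r\ge4/3$ it
settles every bundle of three or more goods. A counting argument then
shows that an agent whose comparison still fails must have a dominant
good.

\section{Related work}

\citet{pr} proved the factor $1/2$ for subadditive valuations. The
additive guarantees of \citet{amn}, \citet{farhadi} and \citet{hv} all
build a partial allocation and then extend it by the envy-cycle
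elimination of \citet{lipton}, or by a generalisation of it. We use the
original procedure. We take the reduction in Section~\ref{sec:reduction}
and the count of rotations in Section~\ref{sec:runtime} from the first
version of \citet{hv}. Nothing below depends on the $1/\sqrt2$ theorem.

The closest work in method is that of \citet{akmv}, who use penalised
Nash welfare and local search to obtain EF1 together with approximate
EF$k$X, where $k$ goods are deleted. The inequality we get from
transferring one good is the one used by \citet{ckmpsw} to prove that
maximum Nash welfare implies EF1. \citet{fkw} obtained $3/4$-EF2X for any
number of agents. Theorem~\ref{thm:pairs} implies that guarantee, since
EF2X holds trivially towards a bundle of two goods. The factor $2/3$ had
earlier been reached under restrictions on the rankings \citep{ms} and on
the values or the number of agents \citep{afs}.

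Exact EFX allocations exist for three additive agents \citep{cgm}, but
need not exist for submodular valuations \citep{akrami}. If goods may
remain unassigned, exact EFX is possible with at most $n-1$ of them left
over \citep{ckms}, and $(1-\varepsilon)$-EFX for additive valuations with
$O_\varepsilon(\sqrt n)$ left over \citep{siva}.

\section{Preliminaries}

Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and
$v_i(S)=\sum_{g\in S}v_i(g)$. Write $\mu_i=\max_{g\in M}v_i(g)$. Thus $i$
is $\gamma$-small exactly when $v_i(M)\ge n\mu_i/\gamma$.

A \emph{partial allocation} $B=(B_i)_{i\in N}$ consists of pairwise
disjoint bundles. Its unassigned goods form the \emph{pool}, and it is
\emph{complete} if the pool is empty. Following \citet{hv}, we call
$S\setminus\{h\}$ a \emph{trim} of $S$ whenever $h\in S$.

\begin{definition}
An allocation $B$ is $\alpha$-EFX if $v_i(B_i)\ge\alpha v_i(T)$ for every
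agent $i$ and every trim $T$ of every bundle. It is EFX if this holds with
$\alpha=1$. It is EF1 if, for every agent $i$, each nonempty bundle has
some trim $T$ with $v_i(B_i)\ge v_i(T)$.
\end{definition}

\section{Reduction and preliminary estimates}\label{sec:reduction}

\subsection{A reduction to a positive matching}

A product of utilities is informative only if it can be positive. The
following is the form in which we need Lemma~4.1 of \citet{hv}.

\begin{lemma}[Positive matching reduction]\label{lem:reduction}
There are partitions $N=L\cup I$ and $M=T\cup G$ with these properties.
\begin{enumerate}
\item The goods of $T$ can be given to distinct agents of $L$. If $I$ is
empty, some agent of $L$ receives none of them.
\item Every agent of $L$ values every good of $G$ at zero.
\item The agents of $I$ can be matched to distinct goods of $G$ that they
value positively.
\end{enumerate}
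\end{lemma}

Here $L$ and $T$ are the agents and goods reachable by alternating paths
from the unmatched agents of a maximum matching on the pairs with
$v_i(g)>0$.

\subsection{Light and balanced bundles}

Fix $r>1$ and put $\delta=1-1/r$. Every nonempty bundle we construct will
be of one of two kinds.

\begin{definition}
Let $S$ be a nonempty set of goods, $i$ an agent, and $t\ge0$.
\begin{enumerate}
\item $S$ is \emph{light} for $i$ at level $t$ if some $g\in S$ satisfies
$v_i(S\setminus\{g\})\le t$ and $v_i(g)\le(r-1)t$.
\item $S$ is \emph{balanced} for $i$ at level $t$ if there are weights
$\beta_h\ge\delta$, for $h\in S$, that sum to one and satisfy
\begin{equation}\label{eq:balanced}
   v_i(h)\le\beta_h\bigl(t+v_i(h)\bigr)\qquad(h\in S).
\end{equation}
\end{enumerate}
\end{definition}

Both properties persist when $t$ increases. At every level, a singleton
is balanced and a nonempty set of value zero is light. A light set is
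worth at most $rt$, and has a trim worth at most $t$.

\begin{lemma}[Estimates for a balanced bundle]\label{lem:estimates}
Let $S$ be balanced for $i$ at level $t$.
\begin{enumerate}
\item Some trim of $S$ is worth at most $t$ to $i$.
\item Every trim of $S$ is worth at most $(t+\mu_i)/r$ to $i$.
\item If $r\ge4/3$ and $|S|\ne2$, every trim of $S$ is worth at most
$4t/3$ to $i$.
\item If $r\ge4/3$ and $\mu_i>t$, then $v_i(S)\le\mu_i+t^2/\mu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the largest value to $i$ of a good in $S$. By
\eqref{eq:balanced}, $v_i(h)\le\beta_h(t+x)$ for every $h\in S$. Summing
over $S$ gives $v_i(S)\le t+x$, which proves (1). Summing over all goods
but $z$ gives
\[
  v_i(S\setminus\{z\})\le(1-\beta_z)(t+x)\le\frac{t+\mu_i}{r},
\]
which proves (2).

Now let $r\ge4/3$. Every weight is at least $1/4$, so $|S|\le4$. Both
remaining claims are immediate for a singleton. If $|S|\ge2$, every
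weight is below one, and \eqref{eq:balanced} becomes
\[
  v_i(h)\le f(\beta_h)\,t,\qquad f(\beta)=\frac{\beta}{1-\beta}.
\]
The function $f$ is convex on $[0,1)$, with $f(1/4)=1/3$ and $f(1/2)=1$.

If $|S|=4$, all weights equal $1/4$. Each trim is then worth at most $t$,
and $S$ is worth at most $4t/3$. If $|S|=3$, the weight vector lies in the
triangle whose vertices are the permutations of $(1/2,1/4,1/4)$. A convex
function on this triangle is maximised at a vertex. Hence each trim is
worth at most $(1+1/3)t$, and $S$ is worth at most $5t/3$. This proves
(3). It also proves (4) for these two sizes, because
$2t\le\mu_i+t^2/\mu_i$.

Finally let $|S|=2$, with values $x\ge y$. Since $f(\beta)f(1-\beta)=1$,
we have $xy\le t^2$. If $x\le t$, then $x+y\le2t$. Otherwise
$t<x\le\mu_i$ and $x+y\le x+t^2/x$. The right side increases with $x$ for
$x>t$, so it is at most $\mu_i+t^2/\mu_i$.
\end{proof}

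\section{Proof overview}\label{sec:overview}

\subsection{The loss in an EF1 allocation}

Let agent $i$ have utility $u$ in a complete EF1 allocation. Every bundle
is worth at most $u+\mu_i$ to $i$, so $v_i(M)\le n(u+\mu_i)$. If $i$ is
$\gamma$-small, this gives $\mu_i\le\gamma(u+\mu_i)$, or equivalently
$u\ge(1-\gamma)(u+\mu_i)$. This is the factor $1-\gamma$. It makes no use
of the deleted good, which may be worthless to $i$.

Under the penalised objective, every assigned good accounts for at least
a fraction $\delta$ of its owner's utility. Deleting it therefore removes
weight at least $\delta$ from the bound on the bundle, whatever its value
to $i$. The bound on a trim drops to $(u+\mu_i)/r$. In return, goods worth
up to $(r-1)u$ stay in the pool, and assigning them later creates bundles
worth up to $ru$. Equating the two bounds produces the square root in
Theorem~\ref{thm:main}.

\subsection{Bundles of two goods}

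For $r=4/3$, Lemma~\ref{lem:estimates} leaves only pairs to consider, and
these can cause a violation. Let two agents value three goods $(a,b,c)$ at
$(2,1,0)$ and $(3/2,0,1)$. The penalised objective is maximised by giving
$\{a,b\}$ to the first agent and $\{c\}$ to the second, who values the
trim $\{a\}$ at $3/2$ times their utility.

A violation of this kind requires $\mu_i>ru$. The last part of
Lemma~\ref{lem:estimates} then bounds every bundle well below $u+\mu_i$,
which is too little for the total value of a $(16/25)$-small agent.

\subsection{The numerical condition}

The following statement covers both arguments. It is proved in
Section~\ref{sec:proof}.

\begin{theorem}[Sufficient numerical conditions]\label{thm:parametric}
Let $r>1$ and $0<\gamma<1$ satisfy
\begin{equation}\label{eq:conditions}
  \gamma\le1-\frac1{r^2},\qquad\text{or}\qquad
  r\ge\frac43\ \text{ and }\ \gamma\le\frac{r^2}{1+r^2}.
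\end{equation}
Let $i$ be $\gamma$-small. Suppose that every nonempty bundle of a
complete allocation is light or balanced for $i$ at level $t$. Then every
trim of every bundle is worth at most $rt$ to $i$.
\end{theorem}

\section{The initial partial allocation}

In this section and the next we consider only the agents $I\ne\varnothing$
and the goods $G$ of Lemma~\ref{lem:reduction}. Fix
$\varepsilon\in[0,1]$. The existence results use $\varepsilon=0$, and the
algorithm uses $\varepsilon>0$. Put
\[
  \eta=\frac{\varepsilon\delta}{3},\qquad \rho=r(1+\eta),\qquad
  \Phi(B)=\prod_{i\in I}\frac{v_i(B_i)}{\rho^{|B_i|}}.
\]
A \emph{move} adds one pool good to a bundle, returns one good to the
pool, or transfers one good between two agents. A partial allocation is
\emph{stable} if $\Phi$ is positive and no move multiplies $\Phi$ by more
than $1+\eta$. A maximiser of $\Phi$ is stable, since the matching of
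Lemma~\ref{lem:reduction} has positive $\Phi$.

\begin{lemma}[Stable allocations]\label{lem:stable}
Let $B$ be stable, and put $t_i=(1+\varepsilon)v_i(B_i)$. For every
$i\in I$, each pool good is worth at most $(r-1)t_i$ to $i$, and each
bundle is balanced for $i$ at level $t_i$.
\end{lemma}

\begin{proof}
Write $U_i=v_i(B_i)>0$.

\emph{Adding a good.} Giving a pool good $g$ to $i$ multiplies $\Phi$ by
$(1+v_i(g)/U_i)/\rho$. By stability and $(1+\eta)^2\le1+3\eta$,
\[
  v_i(g)\le\bigl(r(1+\eta)^2-1\bigr)U_i\le(r-1+3r\eta)U_i=(r-1)t_i.
\]

\emph{Returning a good.} For $h\in B_j$, set $\beta_h=v_j(h)/U_j$. These
weights sum to one over $B_j$. Returning $h$ multiplies $\Phi$ by
$(1-\beta_h)\rho$. Hence $1-\beta_h\le1/r$, that is, $\beta_h\ge\delta$.

\emph{Transferring a good.} For $i\ne j$, moving $h$ from $j$ to $i$
leaves the total penalty unchanged. Stability gives
$(U_i+v_i(h))(1-\beta_h)\le(1+\eta)U_i$. Since
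$\eta\le\varepsilon\beta_h$, it follows that
\[
  v_i(h)\le\beta_h\bigl(U_i+v_i(h)\bigr)+\eta U_i
        \le\beta_h\bigl(t_i+v_i(h)\bigr).
\]
For $i=j$, inequality \eqref{eq:balanced} follows from
$v_j(h)=\beta_hU_j$.
\end{proof}

\section{Completing the allocation}

\begin{lemma}[Completion]\label{lem:completion}
Let $B$ be a partial allocation in which every pool good is worth at most
$(r-1)(1+\varepsilon)v_i(B_i)$ to every agent $i$. There is a complete
allocation $X$ with $v_i(X_i)\ge v_i(B_i)$ for all $i$, each of whose
bundles is either a bundle of $B$ or is light for every agent $i$ at
level $(1+\varepsilon)v_i(X_i)$.
\end{lemma}

\begin{proof}
Draw an arc from $i$ to $j$ when $i$ strictly prefers $j$'s current bundle
to their own. While there is a directed cycle, give each agent on it the
bundle of their successor. This keeps the collection of bundles, lowers no
utility, and reduces the number of arcs. Once there is no cycle, some
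bundle $S$ has no incoming arc. Add any pool good $g$ to $S$, and repeat
until the pool is empty.

When $g$ is added, every agent values $S$ at most at their current
utility, and hence at most at their final utility. The hypothesis gives
$v_i(g)\le(r-1)(1+\varepsilon)v_i(X_i)$. Thus $S\cup\{g\}$ is light at the
stated level. Apply this to the last addition made to each final bundle.
A bundle that received no addition is a bundle of $B$.
\end{proof}

\begin{proposition}\label{prop:structure}
For every instance, every $r>1$ and every $\varepsilon\in[0,1]$, there is
a complete allocation $X$ in which, for every $i\in N$, each nonempty
bundle is light or balanced for $i$ at level $(1+\varepsilon)v_i(X_i)$.
For $\varepsilon=0$, this allocation is EF1.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:reduction} and give out $T$ in singletons, which are
balanced for everyone. If $I$ is empty, give $G$ to an agent who has
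received nothing. This bundle has value zero to everyone.

Otherwise apply Lemma~\ref{lem:completion} to a stable allocation on
$(I,G)$. By Lemma~\ref{lem:stable}, and because no utility decreases, the
resulting bundles have the required property for the agents of $I$. They
have value zero to the agents of $L$. The EF1 property follows from the
definition of a light set and Lemma~\ref{lem:estimates}(1).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The parametric guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:parametric}]
Suppose that a trim of some bundle $S$ is worth more than $rt$ to $i$.
Then $S$ is not light, so it is balanced. We derive
$v_i(M)<n\mu_i/\gamma$, which contradicts the assumption on $i$.

Assume the first condition in \eqref{eq:conditions}.
Lemma~\ref{lem:estimates}(2) gives $(t+\mu_i)/r>rt$, so
$t<\mu_i/(r^2-1)$. Every nonempty bundle has a trim worth at most $t$, and
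is therefore worth at most $t+\mu_i$. As the allocation is complete,
\[
  v_i(M)\le n(t+\mu_i)<\frac{r^2}{r^2-1}\,n\mu_i\le\frac{n\mu_i}{\gamma}.
\]

Assume the second condition. Lemma~\ref{lem:estimates}(3) forces $|S|=2$.
The trim is then a single good, so $\mu_i>rt$. Every light bundle is worth
at most $rt<\mu_i$. By Lemma~\ref{lem:estimates}(4), every balanced bundle
is worth at most $\mu_i+t^2/\mu_i<\mu_i(1+1/r^2)$. Hence
\[
  v_i(M)<\frac{1+r^2}{r^2}\,n\mu_i\le\frac{n\mu_i}{\gamma}.\qedhere
\]
\end{proof}

\subsection{Choice of the penalty}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Put $r=1/\alpha(\gamma)$. If $\alpha(\gamma)=\sqrt{1-\gamma}$, the first
condition in \eqref{eq:conditions} holds with equality. Otherwise
$r\ge4/3$ and $r^2\ge\gamma/(1-\gamma)$, which is the second condition.
Take the allocation of Proposition~\ref{prop:structure} with
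$\varepsilon=0$, and apply Theorem~\ref{thm:parametric} to each
$\gamma$-small agent $i$ with $t=v_i(X_i)$. The corollary follows from
$\alpha(16/25)=3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Take $r=4/3$ and $\varepsilon=0$ in Proposition~\ref{prop:structure}.
Light bundles satisfy the required inequalities by definition. Balanced
bundles of size other than two satisfy them by
Lemma~\ref{lem:estimates}(3).
\end{proof}

\subsection{Agents with dominant goods}

\begin{proof}[Proof of Theorem~\ref{thm:favourites}]
Give empty bundles to the agents whose valuations are identically zero,
and ignore them from now on. If no agent remains, any complete allocation
will do. Let $D$ be the set of agents who are not $(1/3)$-small. Let
$a_k$, for $k\in D$, be their distinct favourite goods, and let $F$ be the
set of these goods. Call a partial allocation \emph{permitted} if only
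agents of $D$ hold goods of $F$. An agent outside $D$ values at least $3n$
goods positively, so some permitted allocation gives everyone positive
utility.

Take $r=4/3$ and $\varepsilon=0$. Choose a permitted allocation $B$ that
maximises $\Phi$. Subject to this, minimise the number of assigned goods.
Subject to both, maximise the number of agents $k\in D$ who hold $a_k$.
Returning a good is always permitted. By the first two choices, every good
therefore accounts for strictly more than a quarter of its owner's
utility, and no bundle has more than three goods.

\emph{All of $F$ is assigned.} If $a_k$ were in the pool, $k$ could
exchange any good of $B_k$ for it. This would not lower $\Phi$ or change
the number of assigned goods, and would improve the third criterion.

\emph{Every $k\in D$ has $v_k(B_k)\ge\mu_k$.} Suppose this fails for
$k_0$, who then does not hold $a_{k_0}$. As long as $k_s$ does not hold
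$a_{k_s}$, let $k_{s+1}\in D$ be its holder. If an agent repeats, we obtain
a cycle. Giving each agent on the cycle their own favourite replaces one
of their goods by one at least as valuable, and again improves the third
criterion. The sequence therefore consists of distinct agents and stops at
some $k_\ell$, with $\ell\ge1$, who holds $a_{k_\ell}$.

Move $a_{k_s}$ to $k_s$ for each $s<\ell$. The utility of $k_0$ more than
doubles, and the intermediate agents lose nothing. Agent $k_\ell$ loses
one good but keeps their favourite, and so retains at least half of their
utility. The total penalty is unchanged, so $\Phi$ increases, a
contradiction.

\emph{Completion.} Every addition of a pool good is permitted, as is every
transfer to an agent of $D$. The proof of Lemma~\ref{lem:stable} thus
shows that Lemma~\ref{lem:completion} applies to $B$, and that each bundle
of $B$ is balanced for each $k\in D$ at level $v_k(B_k)$. Let $X$ be the
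completed allocation. Its light bundles satisfy all the $3/4$-EFX
inequalities, so only the surviving bundles of $B$ need checking.

For $k\in D$, Lemma~\ref{lem:estimates}(3) deals with all but the pairs,
whose trims are worth at most $\mu_k\le v_k(X_k)$. Now let $i\notin D$. If
$v_i(X_i)<3\mu_i/2$, then each light bundle is worth less than $2\mu_i$ to
$i$, and each bundle of $B$ is worth at most $3\mu_i$. Including $i$'s own
bundle, we get $v_i(M)<3n\mu_i$, although $i$ is $(1/3)$-small. Hence
$v_i(X_i)\ge3\mu_i/2$. A trim of a bundle of $B$ has at most two goods, so
it is worth at most $2\mu_i\le\frac43v_i(X_i)$.
\end{proof}

\subsection{The order of the loss}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
The first statement implies the second. For the converse, take an instance
with no complete EFX allocation, and rescale so that $v_i(M)\le1/2$ for
every $i$. There are finitely many complete allocations. Hence there is
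$\Delta\in(0,1/2]$ such that in each of them some agent values some trim
at least $\Delta$ more than their own bundle.

Given $\gamma\in(0,1)$, put $k=\lceil1/\gamma\rceil$ and add $nk$ goods,
each worth one to every agent. All agents are now $\gamma$-small. Consider
a complete allocation of the enlarged instance.

If the new goods are not divided equally, one agent has at most $k-1$ of
them and another has at least $k+1$. The first has utility at most
$k-1/2$, and values a trim of the second bundle at least $k$. The ratio of
these values is at most $1-1/(2k)\le1-\Delta/(k+1)$.

If each agent has exactly $k$ new goods, consider the allocation of the
original goods. It gives an agent and a trim for which the difference is
at least $\Delta$. Including the new goods adds $k$ to both values, and
the trim is then worth at most $k+1/2$. The ratio is again at most
$1-\Delta/(k+1)$.

Since $k+1<3/\gamma$, no complete allocation is $(1-\Delta\gamma/3)$-EFX.
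The second statement therefore fails for $c=\Delta/3$.
\end{proof}

\section{The allocation algorithm}

Proposition~\ref{prop:structure} needs only a stable allocation, which can
be found by local search when $\varepsilon>0$. We start the search from a
maximum-product matching, so that its length does not depend on the
values. Both conditions in \eqref{eq:conditions} persist when $r$
increases, so we may take $r$ rational.

\begin{algorithm}[htbp]
\DontPrintSemicolon
\KwIn{Additive valuations, and rationals $r>1$ and $0<\varepsilon\le1$.}
\KwOut{A complete allocation as in Proposition~\ref{prop:structure}.}
Compute $L,I,T,G$ as in Lemma~\ref{lem:reduction}, and give out $T$ in
singletons\;
\eIf{$I=\varnothing$}{
  Give $G$ to an agent with an empty bundle\;
}{
  $B\gets$ a maximum-product matching of $I$ into $G$\;
  \While{some move multiplies $\Phi(B)$ by more than $1+\eta$}{
    Make that move\;
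  }
  Assign the pool as in Lemma~\ref{lem:completion}\;
}
\Return the resulting allocation\;
\caption{\textsc{PenaliseAndComplete}}\label{alg:main}
\end{algorithm}

\section{Runtime analysis}\label{sec:runtime}

\begin{theorem}\label{thm:runtime}
Algorithm~\ref{alg:main} uses
$O\bigl(n^2m^2+n^2m\log m/(\varepsilon\delta)\bigr)$ arithmetic operations
and comparisons, where $\delta=1-1/r$. If \eqref{eq:conditions} holds,
every $\gamma$-small agent values every trim in the output at most
$r(1+\varepsilon)$ times their own bundle.
\end{theorem}

\begin{proof}
The guarantee follows from Proposition~\ref{prop:structure} and
Theorem~\ref{thm:parametric}.

\emph{Matching.} The reduction and the maximum-product matching take
$O(n^2m^2)$ operations \citep[Section~11]{hv}.

\emph{Local search.} Let $\Phi_0$ be the value of the initial matching. In
any allocation with positive $\Phi$, choose each agent's best good in
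their own bundle. These goods form a matching. Each utility is at most $m$
times the value of the chosen good, and the total penalty is at least that
of a matching. Thus $\Phi\le m^n\Phi_0$ throughout, and there are
$O(n\log m/\eta)$ moves. With the utilities stored, each of the $O(nm)$
candidates for the next move is tested in constant time.

\emph{Completion.} Adding a good creates at most $n-1$ arcs, and a
rotation removes at least one. There are therefore $O(nm)$ rotations.
Given a table of bundle values, each rotation or addition takes $O(n^2)$
operations. The total is $O(n^3m)$, which is $O(n^2m^2)$.
\end{proof}

If some agent with a nonzero valuation is $\gamma$-small, then
$\gamma\ge n/m$. The conditions in \eqref{eq:conditions} give
$\delta\ge\gamma/2$ and $\delta\ge1/4$, respectively. In either case the
number of operations is $O(n^2m^2+nm^2\log m/\varepsilon)$.

\end{document}
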